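\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\picyc}{\pi_{\mathrm{cyc}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Tur\'an's theorem for graphs of bounded bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the maximum number of edges per vertex in a $K_t$-free graph of
bandwidth at most $k$, exactly, for all $t\ge3$ and $k\ge1$. The answer is
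$\bigl(t-1-\sqrt{(t-2)^2+1}\,\bigr)k+O_t(1)$, and the same value holds for
subgraphs of the $k$-th power of a long cycle. For triangles this settles a
problem studied by Chung and Trotter in 1984. For general $t$ it answers a
question of Lang, M\"uyesser, Schacht and Schildkraut. As in the method of local
flag algebras, the proof averages inequalities between rooted densities measured
on the scale of the maximum degree.
\end{abstract}

\section{Introduction}\label{sec:intro}

Local flag algebras, introduced by Davey, Hurley, de Joannis de Verclos, Kang
and Volec~\cite{DHJKV}, address graphs that are dense near each vertex but may
be very sparse overall. One counts configurations anchored at a root, measures
them against the maximum degree in place of the order, and averages inequalities
between these counts over the root. We solve the Tur\'an
problem in one of the simplest host graphs of that kind.

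Let $P_n^k$ and $C_n^k$ be the $k$-th powers of the path and the cycle on $n$
vertices, in which two vertices are joined if their distance is at most $k$. An
$n$-vertex graph has \emph{bandwidth} at most $k$ if it is isomorphic to a
subgraph of $P_n^k$. For $n\ge2k+1$ the graph $C_n^k$ has $kn$ edges and
contains $P_n^k$. Write $\ex(\Gamma,F)$ for the largest number of edges in an
$F$-free subgraph of $\Gamma$.

In 1984 Chung and Trotter~\cite{CT} studied the maximum size of a triangle-free
graph of given bandwidth. They showed that, for $n\gg k\gg1$, the ratio
$\ex(P_n^k,K_3)/(kn)$ lies asymptotically between $2-\sqrt2\approx0.586$ and
$(5+\sqrt3)/11\approx0.612$. In particular it exceeds Mantel's constant $1/2$.
The version for bipartite graphs was treated by Brigham, Carrington, Dutton,
Fiedler and Vitray~\cite{BCDFV}. Recently Lang, M\"uyesser, Schacht and
Schildkraut~\cite{LMSS} considered the extremal density $\picyc(F)$ of a graph
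$F$ in powers of cycles, that is, the limiting value of $\ex(C_n^k,F)/(kn)$.
They gave partial results \cite[Proposition~1.7]{LMSS}, noting that their lower
bound was also obtained by Antoniuk and Reiher in an analytic setting, and they
asked for the value of $\picyc(K_t)$ for each $t\ge3$.

We answer this question. The constants are
\[
c_t:=t-1-\sqrt{(t-2)^2+1},
\]
so that $c_3=2-\sqrt2$, $c_4=3-\sqrt5$ and $c_5=4-\sqrt{10}$. Our first bound is
the easier one to state.

\begin{theorem}[simple bandwidth bound]\label{thm:simple}
Let $t\ge3$ and $k\ge1$. Every $K_t$-free graph $G$ of bandwidth at most $k$
satisfies
\[
e(G)\le c_t\,(k+1)\,|G|.
\]
For no $t$ can $c_t$ be replaced by a smaller constant.
\end{theorem}

It follows from a bound that is sharp for each individual $k$. Put
\begin{equation}\label{eq:lambda}
\lambda_t(k):=\max_{1\le N\le k}\ \frac1N\sum_{j=1}^{N}
\min\Bigl\{N,\ k+1-\Bigl\lceil\frac{j}{t-2}\Bigr\rceil\Bigr\}.
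\end{equation}
For example, the values of $\lambda_3(k)$ for $k=1,\dots,6$ are
$1,\frac32,2,\frac83,\frac{13}4,\frac{19}5$.

\begin{theorem}[exact bandwidth bound]\label{thm:exact}
For all $t\ge3$, $k\ge1$ and $n\ge2k+1$,
\[
\lambda_t(k)\,n-\binom{k+1}2\ \le\ \ex(P_n^k,K_t)\ \le\ \ex(C_n^k,K_t)\ \le\
\lambda_t(k)\,n .
\]
The last inequality is an equality whenever $n>3k$ and $n$ is a multiple of an
integer $N$ attaining the maximum in~\eqref{eq:lambda}.
\end{theorem}

The lower bound comes from cutting the path into blocks and colouring the blocks
cyclically with $t-1$ colours. We claim no novelty for this kind of
construction, nor for the asymptotic upper bound in the special case of
$(t-1)$-partite graphs. The new content is the upper bound for arbitrary
$K_t$-free graphs. It also yields an analogue of the Erd\H{o}s--Stone theorem.

\begin{theorem}[arbitrary forbidden graphs]\label{thm:ES}
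Let $F$ be a graph with $\chi(F)=t\ge3$. As $k\to\infty$ and $n/k\to\infty$,
both $\ex(P_n^k,F)$ and $\ex(C_n^k,F)$ equal $(c_t+o(1))kn$. In particular,
\[
\picyc(K_t)=t-1-\sqrt{(t-2)^2+1}\qquad\text{for every }t\ge3 .
\]
\end{theorem}

Here is the plan of the proof. We root at a vertex $x$ and let $h(x)$ count the
non-neighbours of $x$ among $x,x+1,\dots,x+k$. The task is to bound the average
of $h$ from below by a target $\mu$. A weighted inequality of Caro--Wei
type~\cite{Caro,Wei} limits the number of vertices with small $h$ in a short
interval, and we apply it twice. The first application shows that a vertex with
$h(x)<\mu$ is followed by vertices carrying a definite surplus over $\mu$. The
vertex $x$ draws on that surplus at a rate that increases as the surplus
accumulates. The second application shows that no part of the surplus is
overdrawn. In the limit $k\to\infty$, the remaining numerical inequality is a
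single perfect square.

\paragraph{Note on computation.}
No semidefinite program is solved, and no step uses a computer. The only outside
result used in the proofs is a theorem of Erd\H{o}s, Frankl and R\"odl, which is
needed for Theorem~\ref{thm:ES} alone.

\paragraph{Organisation.}
Section~\ref{sec:recap} recalls the related ideas of~\cite{DHJKV}.
Section~\ref{sec:framework} sets up rooted counts for powers of cycles and proves the
local inequality. Section~\ref{sec:certificate} builds the certificate for the
upper bound. Section~\ref{sec:extremum} gives the construction and completes the
proof of Theorem~\ref{thm:exact}. Sections~\ref{sec:constant} and~\ref{sec:ES}
deduce Theorems~\ref{thm:simple} and~\ref{thm:ES}.

\section{Local flag algebras: brief recap}\label{sec:recap}

This section is for orientation, and no proof depends on it.

In Razborov's flag algebras~\cite{Razborov}, the number of copies of a rooted
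graph with $j$ unlabelled vertices is divided by about $\binom{|G|}{j}$. When
$n\gg k$, this normalisation cannot distinguish a subgraph of $C_n^k$ from the
empty graph. In~\cite{DHJKV} the divisor is $\binom{\Delta}{j}$, where $\Delta$
is the maximum degree. The resulting \emph{local densities} are bounded as long
as every vertex of the configuration is connected to a root. In a regular graph
they also satisfy \emph{extension constraints}, which say that the possible ways
of adding a neighbour of a root have total density one. An upper bound is proved
by a \emph{certificate}: an identity expressing the gap between the bound and
the objective as an average of non-negative local terms.

To place our problem in this setting, orient $C_n^k$ cyclically and mark each of
its edges as present in $G$ or absent from $G$. The host is $2k$-regular, so
every configuration within distance $k$ of a root is local. The extension
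constraint says that the present and absent edges leaving a root number $k$
together, and our objective is the average density of the absent ones.

Our proof can be written in a similar form, with some differences. The
certificates of~\cite{DHJKV} are polynomials in the densities of finitely many
flags. Ours uses weights that depend on the densities at nearby roots in a
non-polynomial way. This lets one argument handle every $t$. We also leave
the counts undivided by the degree, which makes the result exact for every $k$.

\section{The local framework for powers of cycles}\label{sec:framework}

Fix $t\ge3$ and $k\ge1$, and write
\[
r:=t-2,\qquad w:=k+1,\qquad \mu:=w-\lambda_t(k).
\]
Substituting $b=w-N$ in~\eqref{eq:lambda} gives
\begin{equation}\label{eq:mu}
\mu=\min_{1\le b\le k}\ \frac1{w-b}\sum_{j=1}^{w-b}\max\bigl\{\ceil{j/r},\,b\bigr\}.
\end{equation}
Every summand is at least $1$, and the choice $b=k$ gives the value $k$. Hence
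$1\le\mu\le k$. We write $u_+:=\max\{u,0\}$. An interval $[x,y)$ of vertices
always means an interval of integers.

\subsection{A reduction to the integers}

Let $n\ge2k+1$. Call a spanning subgraph $G$ of $C_n^k$ \emph{locally
$K_t$-free} if no $k+1$ cyclically consecutive vertices contain a copy of $K_t$
in $G$. We prove the upper bound under this weaker hypothesis.

\begin{theorem}[local form of the upper bound]\label{thm:local}
Every locally $K_t$-free subgraph $G$ of $C_n^k$, where $n\ge2k+1$, has at most
$\lambda_t(k)\,n$ edges.
\end{theorem}

Fix such a $G$, with vertex set $\Z/n\Z$, until the end of
Section~\ref{sec:certificate}. Define a graph $\widetilde G$ on $\Z$ by joining
$x$ and $y$ when $0<|x-y|\le k$ and their residues are adjacent in $G$. A clique
of $\widetilde G$ lies among $k+1$ consecutive integers, so it projects
injectively to a clique of $G$ among $k+1$ consecutive vertices. Therefore
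$\widetilde G$ contains no $K_{r+2}$. From now on, adjacency refers to
$\widetilde G$.

\subsection{Shadows and the objective}

\begin{definition}[shadow]
The \emph{window} of $x\in\Z$ is $W(x):=[x,x+w)$. The \emph{shadow} $M(x)$ is
the set of vertices of $W(x)$ that are not adjacent to $x$, including $x$
itself. We put $h(x):=|M(x)|$, and call $x$ \emph{light} if $h(x)<\mu$.
\end{definition}

The function $h$ takes positive integer values and has period $n$. Since
$n\ge2k+1$, each edge of $C_n^k$ has the form $\{x,x+i\}$ for a unique residue
$x$ and a unique $i\in\{1,\dots,k\}$. Thus $e(G)=\sum_{x=1}^n(w-h(x))$, or
equivalently
\begin{equation}\label{eq:objective}
\lambda_t(k)\,n-e(G)=\sum_{x=1}^n\bigl(h(x)-\mu\bigr).
\end{equation}

\subsection{A local Caro--Wei inequality}

The next lemma is the only place where we use the absence of $K_{r+2}$. Its
proof is the usual greedy argument, with one addition. If the greedy clique has
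the largest possible size, its shadows must also cover the end of the window.

\begin{lemma}[local Caro--Wei]\label{lem:CW}
Let $a$ be an integer with $1\le a\le k$. Let $Z\subseteq[x,x+w-a)$ with
$x\in Z$, and let $\tau\colon Z\to\{1,\dots,a\}$ be non-decreasing with
$h(y)\le\tau(y)$ for all $y\in Z$. Then
\[
\sum_{y\in Z}\frac1{\tau(y)}\ \le\ r-1+\frac{h(x)}{\tau(x)}\ \le\ r .
\]
\end{lemma}

\begin{proof}
Set $x_1:=x$. Given $x_1,\dots,x_i$, let $x_{i+1}$ be the least element of $Z$
outside $M(x_1)\cup\dots\cup M(x_i)$, and stop if there is none. Since every
vertex lies in its own shadow, this gives vertices $x_1<\dots<x_s$ whose shadows
cover $Z$. For $i<j$ we have $x_j\in W(x_i)\setminus M(x_i)$, so $x_i$ and $x_j$
are adjacent. Hence $s\le r+1$.

If $y\in M(x_i)\cap Z$, then $y\ge x_i$ and so $\tau(y)\ge\tau(x_i)$. It follows
that
\begin{equation}\label{eq:coverZ}
\sum_{y\in Z}\frac1{\tau(y)}\le\sum_{i=1}^s\frac{|M(x_i)\cap Z|}{\tau(x_i)} .
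\end{equation}
Each term on the right is at most $h(x_i)/\tau(x_i)\le1$. This proves the lemma
when $s\le r$.

Suppose that $s=r+1$, and let $Y:=[x+w-a,x+w)$. This set has $a$ elements, is
disjoint from $Z$, and is contained in every $W(x_i)$. A vertex of $Y$ outside
all the shadows $M(x_i)$ would form a $K_{r+2}$ with $x_1,\dots,x_{r+1}$. So the
shadows cover $Y$, and as $\tau\le a$ we get
\begin{equation}\label{eq:coverY}
1=\frac{|Y|}{a}\le\sum_{i=1}^{s}\frac{|M(x_i)\cap Y|}{\tau(x_i)} .
\end{equation}
Adding \eqref{eq:coverZ} and~\eqref{eq:coverY} gives
\[
1+\sum_{y\in Z}\frac1{\tau(y)}\le\sum_{i=1}^{r+1}\frac{h(x_i)}{\tau(x_i)}
\le\frac{h(x)}{\tau(x)}+r .\qedhere
\]
\end{proof}

\section{The certificate}\label{sec:certificate}

We prove Theorem~\ref{thm:local}. Call $(h(y)-\mu)_+$ the \emph{surplus} of $y$
and $(\mu-h(y))_+$ its \emph{deficit}. By~\eqref{eq:objective}, we must show that
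the total surplus in a period is at least the total deficit. Put
\[
m:=\floor\mu\in\{1,\dots,k\},\qquad
\Phi(\theta):=r\int_\theta^\mu\floor u\,du\quad(1\le\theta\le\mu).
\]
The function $\Phi$ is continuous, piecewise linear and strictly decreasing, and
$\Phi(\mu)=0$.

\subsection{The surplus after a light vertex}

\begin{lemma}[surplus]\label{lem:surplus}
If $x$ is light, then
\[
\sum_{y\in[x,\,x+w-m)}\bigl(h(y)-\mu\bigr)_+\ \ge\ \Phi\bigl(h(x)\bigr).
\]
\end{lemma}

\begin{proof}
Let $b:=h(x)$, $N:=w-b$ and $J:=[x,x+w-m)$. Note that $1\le b\le m\le k$.

We first claim that, for every real $\theta\ge\mu$,
\begin{equation}\label{eq:high}
\bigl|\{y\in J:h(y)>\theta\}\bigr|\ge\bigl(N-r\floor\theta\bigr)_+ .
\end{equation}
Let $a:=\floor\theta\ge m$. If $a>k$, the right side is zero. Otherwise apply
Lemma~\ref{lem:CW} to the set $Z:=\{y\in[x,x+w-a):h(y)\le a\}$, which contains
$x$, with the constant function $\tau=a$. It gives $|Z|\le(r-1)a+b$. So at least
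\[
(w-a)-(r-1)a-b=N-ra
\]
vertices of $[x,x+w-a)\subseteq J$ have $h>a$. As $h$ is integer-valued, they
have $h>\theta$. This proves~\eqref{eq:high}.

Now consider the numbers $p_j:=\max\{\ceil{j/r},b\}$ for $1\le j\le N$. None is
smaller than $b$, and for real $\theta\ge b$ exactly $\min\{N,r\floor\theta\}$
of them are at most $\theta$. Therefore
\begin{equation}\label{eq:layers}
\sum_{j=1}^N(p_j-\mu)_+=\int_\mu^\infty\bigl(N-r\floor\theta\bigr)_+\,d\theta,
\qquad
\sum_{j=1}^N(\mu-p_j)_+=\int_b^\mu\min\{N,r\floor\theta\}\,d\theta .
\end{equation}
By~\eqref{eq:mu}, the mean of the $p_j$ is at least $\mu$. So the first sum
in~\eqref{eq:layers} is at least the second. The second is positive, since
$p_1=b<\mu$. Hence the first is positive too, which forces $N>rm$. The minimum
in the second integral is thus $r\floor\theta$ throughout, and that integral
equals $\Phi(b)$. Integrating~\eqref{eq:high}, we conclude that
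\[
\sum_{y\in J}\bigl(h(y)-\mu\bigr)_+
=\int_\mu^\infty\bigl|\{y\in J:h(y)>\theta\}\bigr|\,d\theta
\ge\sum_{j=1}^N(p_j-\mu)_+\ge\Phi(b).\qedhere
\]
\end{proof}

\subsection{Spreading the deficits}

We lay the surpluses end to end along a real axis. Define $S\colon\Z\to\R$ by
\[
S(0)=0,\qquad S(y+1)-S(y)=\bigl(h(y)-\mu\bigr)_+ .
\]
Then $S$ is non-decreasing, and Lemma~\ref{lem:surplus} says that
\begin{equation}\label{eq:reach}
S(x)+\Phi\bigl(h(x)\bigr)\le S(x+w-m)\qquad\text{for every light }x .
\end{equation}

\begin{definition}[charge]
For a light vertex $x$, let $I_x$ be the open real interval with endpoints
$S(x)$ and $S(x)+\Phi(h(x))$. For $z\in I_x$, let $\theta_x(z)$ be the unique
real number with
\[
h(x)<\theta_x(z)<\mu\qquad\text{and}\qquad z=S(x)+\Phi\bigl(\theta_x(z)\bigr).
\]
The \emph{charge} of $x$ is the function $\varphi_x\colon\R\to\R$ given by
\[
\varphi_x(z):=\frac1{r\floor{\theta_x(z)}}\quad\text{for }z\in I_x,
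\qquad \varphi_x(z):=0\quad\text{otherwise}.
\]
If $x$ is not light, we set $I_x:=\emptyset$ and $\varphi_x:=0$.
\end{definition}

\begin{lemma}[each deficit is charged in full]\label{lem:mass}
For every $x\in\Z$ we have $\int_\R\varphi_x(z)\,dz=(\mu-h(x))_+$.
\end{lemma}

\begin{proof}
We may assume that $x$ is light. Substitute $z=S(x)+\Phi(\theta)$. Away from the
integers $\Phi'(\theta)=-r\floor\theta$, so the integral equals
$\int_{h(x)}^\mu d\theta$.
\end{proof}

\begin{lemma}[no surplus is overdrawn]\label{lem:load}
For every $z\in\R$ we have $\sum_{x\in\Z}\varphi_x(z)\le1$.
\end{lemma}

\begin{proof}
Let $Z:=\{y\in\Z:z\in I_y\}$, and assume that $Z\ne\emptyset$. For any
$x,y\in Z$, inequality~\eqref{eq:reach} gives
\[
S(y)<z<S(x)+\Phi\bigl(h(x)\bigr)\le S(x+w-m),
\]
and hence $y<x+w-m$. So $Z$ is finite, and $Z\subseteq[x,x+w-m)$ for $x=\min Z$.

For $y\in Z$ put $\tau(y):=\floor{\theta_y(z)}$. Since $h(y)<\theta_y(z)<\mu$
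and $h(y)$ is an integer, we have $h(y)\le\tau(y)\le m$. If $y<y'$ are in $Z$,
then $z-S(y)\ge z-S(y')$. As $\Phi$ is decreasing, this gives
$\theta_y(z)\le\theta_{y'}(z)$. Thus $\tau$ is non-decreasing, and
Lemma~\ref{lem:CW} applies with $a=m$. It yields
\[
\sum_{y\in\Z}\varphi_y(z)=\frac1r\sum_{y\in Z}\frac1{\tau(y)}\le1 .\qedhere
\]
\end{proof}

\subsection{The averaging identity}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If there is no light vertex, the result is immediate from~\eqref{eq:objective}.
Otherwise Lemma~\ref{lem:surplus} shows that the surplus of one period,
\[
P:=\sum_{x=1}^n\bigl(h(x)-\mu\bigr)_+,
\]
is positive. We have $S(x+n)=S(x)+P$, and so $\varphi_{x+n}(z+P)=\varphi_x(z)$
for all $x$ and $z$. By Lemma~\ref{lem:mass} and this periodicity,
\[
\sum_{x=1}^n\bigl(\mu-h(x)\bigr)_+=\sum_{x=1}^n\int_\R\varphi_x(z)\,dz
=\int_0^P\sum_{x\in\Z}\varphi_x(z)\,dz .
\]
Together with~\eqref{eq:objective}, this gives the certificate
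\[
\lambda_t(k)\,n-e(G)=\int_0^P\Bigl(1-\sum_{x\in\Z}\varphi_x(z)\Bigr)\,dz .
\]
The integrand is non-negative by Lemma~\ref{lem:load}.
\end{proof}

\section{The block extremum}\label{sec:extremum}

\subsection{The construction}

Let $b$ attain the minimum in~\eqref{eq:mu}, so that $N:=w-b$ attains the
maximum in~\eqref{eq:lambda}. Write $N$ as a sum of $r$ non-negative integers
$\ell_0,\dots,\ell_{r-1}$, any two of which differ by at most one. Partition
$\Z$ into consecutive, possibly empty, blocks $B_i$ ($i\in\Z$) with
$|B_i|=\ell_{i\bmod r}$, and give $B_i$ the colour $i\bmod(r+1)$. Let $T$ be the
graph on $\Z$ in which two vertices are adjacent if they have different colours
and are at distance at most $k$.

The graph $T$ is $(t-1)$-partite. Translation by $N$ maps $B_i$ to $B_{i+r}$ and
so permutes the colours. It is therefore an automorphism of $T$. Let $d^+(x)$
denote the number of neighbours of $x$ in $T$ that are larger than $x$.

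\begin{lemma}[block count]\label{lem:blocks}
The mean of $d^+$ over any $N$ consecutive integers is at least $\lambda_t(k)$.
\end{lemma}

\begin{proof}
Suppose that $x$ is the $s$-th vertex of $B_i$, counted from the right. The
blocks $B_{i+1},\dots,B_{i+r}$ form the interval $[x+s,x+s+N)$, and none of them
has the colour of $x$. Hence
\begin{equation}\label{eq:forward}
d^+(x)\ge\min\{N,\,k+1-s\}.
\end{equation}
As $x$ runs through a period, $s$ runs through $1,\dots,\ell_i$ for each
$i\in\{0,\dots,r-1\}$. Because the $\ell_i$ are as equal as possible, this is
the multiset $\{\ceil{j/r}:1\le j\le N\}$. The lemma now follows
from~\eqref{eq:lambda}.
\end{proof}

\begin{lemma}[partite lower bound]\label{lem:path}
For every $n$, the graph $P_n^k$ has a $(t-1)$-partite subgraph with at least
$\lambda_t(k)\,n-\binom{k+1}2$ edges.
\end{lemma}

\begin{proof}
Average over $N$ consecutive translates of an interval of $n$ integers. By
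Lemma~\ref{lem:blocks}, some translate $J$ has
$\sum_{x\in J}d^+(x)\ge\lambda_t(k)\,n$. At most $1+2+\dots+k$ of the edges
counted here leave $J$, so $T[J]$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The three inequalities follow from Lemma~\ref{lem:path}, the inclusion
$P_n^k\subseteq C_n^k$, and Theorem~\ref{thm:local}, in that order.

Suppose that $n>3k$ and that $N$ divides $n$. Reducing $T$ modulo $n$ gives a
subgraph $G$ of $C_n^k$, which has at least $\lambda_t(k)\,n$ edges by
Lemma~\ref{lem:blocks}. Take a clique of $G$, lift one of its vertices to an
integer $x$, and lift the others into $[x-k,x+k]$. Any two of the lifts differ
by at most $2k<n-k$. Their residues are at cyclic distance at most $k$, so the
lifts in fact differ by at most $k$. They therefore form a clique of $T$, and
$G$ is $K_t$-free.
\end{proof}

\subsection{Why a single window is not enough}

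The transfer of surplus in Section~\ref{sec:certificate} cannot be replaced by a
bound on the mean of $h$ in each window. Theorem~\ref{thm:local} forces equality
in~\eqref{eq:forward} at every vertex, so $h=\max\{s,b\}$ in $T$. Suppose that
$b<\mu$. Then some block has more than $b$ vertices. Consider the window that
begins with the last $b$ vertices of that block. These vertices have $h=b$, and
the other $N$ vertices of the window form a full period. The sum of $h$ over the
window is thus $b^2+N\mu$, which is less than $w\mu$.

\section{The limiting constant}\label{sec:constant}

Let $\gamma:=\sqrt{r^2+1}-r=1-c_t$. We use that $\gamma^2=1-2r\gamma$ and that
$0<\gamma\le1/(r+1)$.

\begin{lemma}[the square]\label{lem:square}
For all $k\ge1$ we have $\lambda_t(k)\le c_t(k+1)$. If $k$ is large in terms of
$t$, then also $\lambda_t(k)\ge c_t(k+1)-2$.
\end{lemma}

\begin{proof}
We must show that $\mu\ge\gamma w$, and that $\mu\le\gamma w+2$ for large $k$.
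For $1\le b\le k$ and $N=w-b$, let $f(b)$ be the quantity minimised
in~\eqref{eq:mu}, and put
\[
g(b):=\frac1N\int_0^N\max\{u/r,\,b\}\,du .
\]
For $j-1<u\le j$ we have $u/r\le\ceil{j/r}\le u/r+1$. Hence
$g(b)\le f(b)\le g(b)+1$.

If $rb>N$, then $g(b)=b>w/(r+1)\ge\gamma w$. If $rb\le N$, then
$g(b)=(N^2+r^2b^2)/(2rN)$, and so
\begin{equation}\label{eq:square}
g(b)-\gamma w=\frac{(1-2r\gamma)N^2-2r\gamma Nb+r^2b^2}{2rN}
=\frac{(\gamma N-rb)^2}{2rN}\ge0 .
\end{equation}
Thus $\mu\ge\gamma w$.

For the other direction take $b:=\ceil{\gamma w/(r+\gamma)}$. Then
$\gamma N-rb=\gamma w-(r+\gamma)b$ has absolute value less than $r+1$. For large
$k$ we have $1\le b\le k$, $N\ge w/2$ and $rb\le N$, and the right side
of~\eqref{eq:square} is at most $1$. Hence $\mu\le f(b)\le\gamma w+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Replacing $G$ by a disjoint union of copies of $G$ changes neither its bandwidth
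nor the ratio $e(G)/|G|$. We may therefore assume that $|G|\ge2k+1$. The bound
then follows from Theorem~\ref{thm:exact} and Lemma~\ref{lem:square}.
Lemmas~\ref{lem:path} and~\ref{lem:square}, with $k$ and $n/k$ large, show that
$c_t$ is best possible.
\end{proof}

\begin{remark}
Replacing each vertex by $j$ twins turns a $K_t$-free graph of bandwidth at most
$k$ into one of bandwidth at most $j(k+1)-1$. The inequality of
Theorem~\ref{thm:simple} is invariant under this operation. So, as with the
pentagon bounds of~\cite{DHJKV}, its asymptotic form is equivalent to its
validity for all $k$.
\end{remark}

\section{A second application: arbitrary forbidden graphs}\label{sec:ES}

We use the following theorem.

\begin{theorem}[Erd\H{o}s, Frankl and R\"odl~\cite{EFR}]\label{thm:EFR}
Let $F$ be a graph with $\chi(F)=t$, and let $\varepsilon>0$. If $v$ is large in
terms of $F$ and $\varepsilon$, then every $F$-free graph on $v$ vertices can be
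made $K_t$-free by deleting at most $\varepsilon v^2$ edges.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ES}]
A $(t-1)$-partite graph is $F$-free. So Lemmas~\ref{lem:path}
and~\ref{lem:square} give
\[
\ex(C_n^k,F)\ge\ex(P_n^k,F)\ge(c_t-o(1))kn .
\]

For the upper bound, fix $\varepsilon>0$, let $k$ be large and $n\ge2k+1$, and
let $G\subseteq C_n^k$ be $F$-free. Consider the arcs $[ik,(i+2)k)$ modulo $n$,
for $0\le i<\ceil{n/k}$. Each has $2k$ vertices, and every set of $k+1$
cyclically consecutive vertices lies in one of them. Apply
Theorem~\ref{thm:EFR} to the subgraph of $G$ induced by each arc, and delete all
the edges it provides. We delete at most
$4\varepsilon k^2\ceil{n/k}\le8\varepsilon kn$ edges, and the remaining graph is
locally $K_t$-free. By Theorem~\ref{thm:local} and Lemma~\ref{lem:square},
\[
e(G)\le c_t(k+1)n+8\varepsilon kn .
\]
Since $\varepsilon$ was arbitrary, the theorem follows.
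\end{proof}

\subsection*{AI usage declaration}

The proofs and the text of this paper were produced by an AI system. They have
not been formally verified.

\end{document}
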